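\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\A{\mathcal A}\def\D{\mathrm D}\def\id{\mathrm{id}}\def\ev{\mathrm{ev}}
\begin{document}
\begin{center}
{\LARGE\bf Center conditions at infinity:\\[4pt]
Free holonomy or Darboux integrability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fix a generic highest degree part for a polynomial differential equation of
degree $d\geq 3$ in the plane. We prove that, whatever the lower degree terms
are, either the holonomy of the line at infinity has no relation or the
equation has a Darboux integrating factor built from curves of total degree
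$d+1$. For such highest degree parts this solves the center problem at infinity
in all degrees, with an explicit number of center conditions, and also Conti's
problem on global centers. We obtain a similar result for degenerate centers.
The main tool is a description of the Zariski closures of braid group orbits of
representations by formal diffeomorphisms.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Consider a polynomial 1-form $\omega=Pdy-Qdx$ of degree $d\geq 3$ and put
$n=d+1$. We give weight one to $x,y,dx,dy$ and denote by $\omega_j$ the part of
$\omega$ of weight $j$. Suppose that the line at infinity $L$ is invariant and
contains $n$ distinct singular points. Up to a linear change of coordinates and
a constant factor we have
\begin{equation}\label{form}
\omega=\omega_n+\theta,\qquad
\omega_n=l_1\cdots l_n\sum_{i=1}^n\lambda_i\frac{dl_i}{l_i},\qquad
l_i=y-s_ix,\qquad \sum_{i=1}^n\lambda_i=1 .
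\end{equation}
Here $s=(s_1,\dots,s_n)$ belongs to the space $S$ of $n$-tuples of distinct
complex numbers, and the lower terms $\theta=\omega_{n-1}+\dots+\omega_1$ run
through $\C^M$, $M=n(n-1)$.

Let $p_i$ be the point at infinity of $\{l_i=0\}$ and let $p_0$ be that of the
$y$-axis. The group
\[
\Pi=\pi_1(L-\{p_1,\dots,p_n\},p_0)=\langle x_1,\dots,x_n\mid x_1\cdots x_n=1\rangle
\]
is free of rank $d$. The holonomy of $L$ is a representation $\rho$ of $\Pi$ by
germs of diffeomorphisms of the $y$-axis at $p_0$, and $\rho(x_i)$ has multiplier
$\mu_i=e^{2\pi\sqrt{-1}\lambda_i}$. A \emph{relation} is an element $W\neq 1$ with
$\rho(W)=\id$. Such a loop lifts to a continuous family of cycles in the leaves
near $L$.

Centers give the first examples. Suppose that $\omega$ is real and that no $s_i$
is real. The orbits far from the origin turn around it, and their return map is
$\rho(W_0^2)$, where the loop $W_0$ is the real part of $L$. One says that
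\emph{infinity is a center} if this map is the identity. This happens when there
is a \emph{global center}, that is, a singular point whose complement in $\R^2$
is filled with closed orbits.

The center problem at infinity was studied by Blows and Rousseau \cite{BR} for
a class of cubic equations. In contrast with the case of a non-degenerate center,
its conditions are transcendental in the coefficients (compare \cite{Il2}). The
determination of all polynomial equations with a global center is a problem of
Conti \cite{Co}. Answers are known for special families, such as Li\'enard and
Newton equations (see \cite{LV,CZZ,CDKL} and their references). On the complex
side, Ilyashenko and Pyartli \cite{IP} proved that the holonomy of a generic
equation has no relation. Ilyashenko \cite{Il1} and Movasati \cite{Mo} proved
that a small deformation of a generic Hamiltonian, respectively logarithmic,
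equation with a persistent center is of the same type. Our aim is to find
\emph{all} the equations with a relation when only $\omega_n$ is generic.

We call $\lambda$ \emph{non-resonant} if
\[
\lambda_i\notin\Q\quad(1\leq i\leq n),\qquad
\lambda_i+\lambda_{i+1}\notin\Q\quad(1\leq i\leq n-2).
\]
The numbering of the points is at our disposal. A subset of $S$ is \emph{thin} if
it is covered by the images of countably many proper closed analytic subsets of
the universal covering $\tilde S$. A thin set has measure zero in $S$. It also has
measure zero in each space of configurations stable under complex conjugation,
because these are totally real submanifolds of maximal dimension.

We say that $\omega$ is of \emph{Darboux type} $k$, where $k\geq 0$ is an integer,
if
\begin{equation}\label{darboux}
d(J\omega)=0,\qquad J=f_1^{k\nu_1-1}\cdots f_q^{k\nu_q-1},
\end{equation}
where the $f_j$ are polynomials, the highest degree part of $f_1\cdots f_q$ is
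$l_1\cdots l_n$, and $\nu_j=\lambda_i$ whenever $\{f_j=0\}$ passes through $p_i$.
Type $0$ means that $\omega=f_1\cdots f_q\sum\nu_j\,df_j/f_j$. Indeed, the closed
form $J\omega$ then has simple poles, and after subtracting its polar part we get
a polynomial form of weight $\leq0$, which is zero. So the equations of type $0$
lie in the logarithmic components of \cite{Mo}. Our main result is the following.

\begin{theo}\label{main}
Let $d\geq 3$ and let $\lambda$ be non-resonant. There is a thin set
$E_\lambda\subset S$ such that for every $s\notin E_\lambda$ and every
$\theta\in\C^M$ exactly one of the following holds:
\begin{enumerate}
\item $\rho$ has no relation, and so the holonomy group is free of rank $d$;
\item $\omega$ is of Darboux type.
\end{enumerate}
\end{theo}

No smallness or genericity is required of $\theta$. For real equations we obtain:

\begin{theo}\label{real}
Let $\lambda$ be non-resonant and $s\notin E_\lambda$. Suppose that $\omega$ is
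real and that no $s_i$ is real. The following are equivalent:
\begin{enumerate}
\item infinity is a center;
\item the return map at infinity is $t+O(t^{N+2})$, where $t=1/y$ and
$N=4(d+1)^4$;
\item $\sum_{\mathrm{Im}\,s_i>0}\lambda_i=1/2$, the form $\omega$ is of Darboux
type, and the integral of $J\omega$ over a large circle of $\R^2$ is zero.
\end{enumerate}
If moreover the $\lambda_i$ are distinct and there is a global center, then
$\omega=\omega_n$ after a translation.
\end{theo}

For instance, in degree three one may take
$\lambda=(a,\bar a,\frac12-a,\frac12-\bar a)$ with $a\notin\R$ and
$\mathrm{Re}\,a\notin\Q$.

Let us be clear about what is not proved. The set $E_\lambda$ is not explicit.
Also, the theorems do not cover a center whose cycles cannot be moved to a
neighborhood of $L$, and so they do not give all the components of the usual
center variety.

In \cite{Il1,Mo} one center condition is turned into many by the action of the
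monodromy on a vanishing cycle. We use a non-linear form of this idea. Moving the
points $p_i$ around each other changes $\rho$ by a braid. We show that the Zariski
closure of the orbit of a non-solvable $\rho$ has finite codimension, up to a
finite symmetry. On this closure a relation imposes infinitely many independent
conditions. But the $M$ coefficients of $\theta$ can satisfy at most $M$ such
conditions for a generic $s$.

In \S\ref{factors} we obtain the integrating factor from a finite jet of the
holonomy. In \S\ref{action} we describe the orbit closures. In \S\ref{deform} we
count the conditions imposed by a relation. Section \ref{proofs} contains the
proofs of the two theorems, followed by applications to limit cycles and
degenerate centers.

\section{Integrating factors}\label{factors}
Let $\D$ be the group of formal diffeomorphisms of $(\C,0)$ and let $\D_m$ be the
group of their jets modulo $t^{m+2}$. An element whose multiplier is not a root of
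unity is linearized by a unique series tangent to the identity. We always apply
to $t=1/y$ the formal change of this kind which makes $\rho(x_n)$ linear.

Let $\A_k\subset\D$ be the group of the elements which multiply $dt/t^{k+1}$ by a
constant. Thus $\A_0$ consists of the linear maps. For $k\geq1$,
\[
\A_k=\{\mu t(1+at^k)^{-1/k}\mid \mu\in\C^*,\ a\in\C\}
\]
acts on $t^{-k}$ by affine maps. These groups are solvable. We will often use the
following remark. If $\mu$ is not a root of unity, $e(0)\neq0$, and
$t\mapsto\mu t$ multiplies $e(t)dt/t^{k+1}$ by a constant, then $e$ is constant.
The same holds for finite jets of $e$.

The link between solvable holonomy and Liouvillian integrability is classical
(see \cite{Sc,Pa}). We need a version for finite jets. The use of power sums in
its proof comes from the converse of Abel's theorem (see \cite{Wo}).

\begin{theo}\label{jet}
Suppose that no $\lambda_i$ is rational, and let $k\geq0$ and $m\geq 2n^2$. The
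following are equivalent:
\begin{enumerate}
\item the image of $\rho(\Pi)$ in $\D_m$ is contained in that of $\A_k$;
\item $\rho(\Pi)\subset\A_k$;
\item $\omega$ is of Darboux type $k$.
\end{enumerate}
\end{theo}

\begin{proof}
We use the chart $u=y/x$, $z=1/x$. Expanding in powers of $z$ with $u$ fixed is
the same as expanding in homogeneous components of decreasing weight.

We begin with an observation. Suppose that along $L-\{p_0,\dots,p_n\}$ there is an
integrating factor of the form $z^{n-k}\cdot$unit, whose branches differ by
constant factors. Its product with $\omega$ is closed and has a pole of order
exactly $k+1$ along $L$. So it induces on a transversal a form $e(t)dt/t^{k+1}$,
$e(0)\neq0$, which every holonomy map multiplies by a constant. The remark applied
to $\rho(x_n)$ gives 2. In particular 3 implies 2. Since 2 implies 1, we assume 1
and prove 3.

\emph{Step 1: An approximate integrating factor.}
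Choose a convergent coordinate with the same jet in $\D_m$ as $t$. Extend it to a
multi-valued first integral $I$ along $L-\{p_1,\dots,p_n\}$, and write
\[
dI/I^{k+1}=J_0\,\omega,\qquad \eta=dJ_0/J_0 .
\]
Then $d\eta=0$ and $d\omega+\eta\wedge\omega=0$. Analytic continuation multiplies
$J_0$ by a constant times $1+O(z^{m+1})$. Hence the components of $\eta$ of weights
$0,-1,\dots,-m$ are single-valued and holomorphic on
$\C^2-\{l_1\cdots l_n=0\}$.

Since $\lambda_i\notin\Q$, there is a smooth separatrix
$y=\phi_i(x)=s_ix+O(1)$ through $p_i$. With $v=(y-\phi_i(x))/x$, the foliation
near $p_i$ is given by a vector field $v\partial_v+za(v,z)\partial_z$ with
$a(0,0)=\lambda_i$. The function $v^{-\lambda_i}\sum_{r=0}^m g_r(v)z^{r+1}$ is a
first integral modulo $z^{m+2}$ if
\[
vg_r'+\big((r+1)a(v,0)-\lambda_i\big)g_r
=\text{a given combination of }g_0,\dots,g_{r-1}.
\]
These equations have holomorphic solutions with $g_0(0)=1$, because
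$r\lambda_i\notin\Z$ for $r\geq1$. This first integral has linear monodromy
$\mu_i$. The remark therefore gives
\[
J_0=z^{n-k}v^{\alpha_i}U(v,z)\big(1+O(z^{m+1})\big),\qquad
\alpha_i=k\lambda_i-1\neq0,
\]
where $U$ is a holomorphic unit at $p_i$. Consequently,
\begin{equation}\label{poles}
\eta-\alpha_i\,d\log(y-\phi_i(x))\ \text{ has no pole along $\{l_i=0\}$ in weights }\geq-m .
\end{equation}

\emph{Step 2: Rationality.}
For $r\leq m$ let $\beta_r$ be the component of degree $-1-r$ of the coefficient
of $dy$ in $\eta$. It equals the component of the same degree of
$\sum_i\alpha_i/(y-\phi_i(x))$. Indeed, for fixed $x\neq0$ their difference is
entire in $y$ by (\ref{poles}), and it tends to zero at infinity. As $\beta_r$ has
no pole on $\{x=0\}$, its expansion in powers of $1/y$ contains no negative power
of $x$. Comparing the coefficients of $y^{-j-1}$, we find polynomials $P_j$ with
\[
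\sigma_j:=\sum_i\alpha_i\phi_i^j=P_j(x)+O(x^{j-m-1}),\qquad 0\leq j\leq 2n-1 .
\]
Multiplying two Vandermonde determinants, we get
\[
\hat R:=\begin{vmatrix}
\sigma_0&\cdots&\sigma_n\\ \vdots&&\vdots\\
\sigma_{n-1}&\cdots&\sigma_{2n-1}\\ 1&\cdots&y^n\end{vmatrix}
=\prod_i\alpha_i\prod_{i<j}(\phi_i-\phi_j)^2\prod_i(y-\phi_i).
\]
Its highest component is a non-zero multiple of $x^{n^2-n}l_1\cdots l_n$.
Replacing $\sigma_j$ by $P_j$ gives a polynomial $R$ which agrees with $\hat R$ in
weights $\geq n^2-m$.

By (\ref{poles}), the components of $R\eta$ of weight $\geq n^2-m$ are holomorphic
outside the origin, and so they are polynomial. Let $\Omega$ be their sum. The
polynomial 2-forms
\[
R\,d\Omega-dR\wedge\Omega,\qquad R\,d\omega+\Omega\wedge\omega
\]
have no component of weight $\geq 2n^2-m$, and hence they vanish. Thus
$\eta^*=\Omega/R$ is a closed rational form and $\exp\int\eta^*$ is an integrating
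factor of $\omega$. The observation at the beginning of the proof applies to it,
and 2 follows.

\emph{Step 3: The poles.}
We can now repeat Steps 1 and 2 with an arbitrarily large $m$. This does not change
$R$ and $\Omega$. Therefore all the components of $\eta^*$ are holomorphic outside
the lines $l_i=0$ and satisfy (\ref{poles}). A meromorphic germ which is a formal
power series is holomorphic. So near $L$ the poles of $\eta^*$ are $L$ and the $n$
separatrices, they are simple, and the residues along the separatrices are the
$\alpha_i$.

Every curve meets $L$. Hence the irreducible polar curves $f_j=0$ of $\eta^*$ in
$\C^2$ have total degree $n$, and their branches at infinity are the separatrices.
The residue of $\eta^*$ is constant along each curve. After subtracting the
corresponding multiples of $df_j/f_j$ we are left with a polynomial form of weight
$\leq0$, which is zero. This gives (\ref{darboux}). The equality of the
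$\lambda_i$ along one curve follows from the residues of $\eta^*$ if $k\geq1$, and
from those of $\omega/(f_1\cdots f_q)$ if $k=0$.
\end{proof}

\begin{exa}\label{bern}
Let $g$ be homogeneous of degree $n-k-2$, where $1\leq k\leq n-2$. For every
$\omega_n$, the Bernoulli equation $\omega_n+g\,(xdy-ydx)=0$ is of Darboux type
$k$, with $f_i=l_i$.
\end{exa}

\begin{exa}
Let $\omega$ be real and invariant under $(x,y)\mapsto(-x,y)$, with no real $s_i$.
Then infinity is a center by symmetry. Our hypotheses exclude this mechanism. For
$d=3$ the exponents are $a,a,\frac12-a,\frac12-a$, which are resonant in every
order. For $d\geq5$ the configuration $s$ is special.
\end{exa}

\section{Action of the braid group}\label{action}
In this section $n\geq4$ and $\mu_1,\dots,\mu_n$ are numbers with product $1$. We
assume that no $\mu_i$, and no $\mu_i\mu_{i+1}$ with $i\leq n-2$, is a root of
unity.

Let $X$ be the set of representations $\rho:\Pi\to\D$ such that $\rho(x_i)$ has
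multiplier $\mu_i$ and $\rho(x_n)$ is linear. We define $X_m$ in the same way with
$\D_m$. The elements $\rho(x_1),\dots,\rho(x_{n-2})$ can be chosen freely. Their
coefficients of $t^{k+1}$ form a vector $c_k$ in a space $H_k\cong\C^{n-2}$, and
\[
X_m=H_1\times\dots\times H_m .
\]
We give weight $k$ to $c_k$. For $W\in\Pi$, the coefficient of $t^{k+1}$ in
$\rho(W)$ is a weighted homogeneous polynomial of weight $k$. The automorphisms of
$X_m$ which respect the weights form a linear algebraic group. They have the form
\[
c_k\longmapsto A_kc_k+\text{a polynomial in }c_1,\dots,c_{k-1}.
\]

For $1\leq i\leq n-2$ and $\tau\in\C^*$, there is a unique element of $\D$ with
multiplier $\tau$ which commutes with $\rho(x_ix_{i+1})$. Conjugate $\rho(x_i)$ and
$\rho(x_{i+1})$ by it and leave the other generators unchanged. This defines an
algebraic action $T_i(\tau)$ of $\C^*$ on each $X_m$, which respects the weights.
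The element $T_i=T_i(\mu_i\mu_{i+1})$ is the action of the pure braid which turns
$p_i$ and $p_{i+1}$ once around each other.

Let $G_m$ be the connected algebraic group generated by all the $T_i(\tau)$. The
subgroup generated by $T_1,\dots,T_{n-2}$ is Zariski dense in $G_m$. For
$\rho\in X$ we denote by $Y_m\subset X_m$ the closure of the $G_m$-orbit of its
jet. The aim of this section is the following theorem.

\begin{theo}\label{orbit}
The group $G_m$ has finitely many orbits in $X_m$. To each $\rho\in X$ corresponds
a set $K$ of positive integers with the following properties.
\begin{enumerate}
\item $Y_m$ is the graph of a weighted homogeneous polynomial map. The $c_k$ with
$k\in K$, $k\leq m$, are free coordinates on it, and the other $c_j$ are
polynomials of weight $j$ in these.
\item If $K\cap[1,m]=\{k\}$, then the jet of $\rho$ in $\D_m$ has values in the
image of $\A_k$. If $K\cap[1,m]$ is empty, this jet is linear.
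\item If $k,l\in K$ and $k\neq l$, then $k+l\in K$.
\end{enumerate}
\end{theo}

We first calculate the linear parts $A_k$. They give the well-known action of pure
braids on affine representations (see \cite{CM}).

Let $X^k\subset X$ be the set of representations with values in $\A_k$. For such a
representation, $\rho(x_i)$ acts on $t^{-k}$ as a homothety with ratio
$r_i=\mu_i^{-k}$ and some fixed point $a_i$, and $a_n=0$. The relation in $\Pi$
becomes
\begin{equation}\label{rel}
\sum_{i=1}^{n-1}b_ia_i=0,\qquad b_i=r_1\cdots r_{i-1}(1-r_i).
\end{equation}
We have $b_i\neq0$ for all $i$, $b_1+\dots+b_n=0$, and $b_i+b_{i+1}\neq0$ for
$i\leq n-2$. On $X^k$ the vectors $c_1,\dots,c_{k-1}$ vanish, and the entries of
$c_k$ are $\mu_i(1-\mu_i^k)a_i/k$. So $X^k$ is a graph over $H_k$, and we identify
$H_k$ with the space of solutions of (\ref{rel}).

The set $X^k$ is invariant under $T_i(\tau)$. This map applies to $a_i$ and
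$a_{i+1}$ the homothety of ratio $\tau^{-k}$ centered at the fixed point
$(b_ia_i+b_{i+1}a_{i+1})/(b_i+b_{i+1})$ of $\rho(x_ix_{i+1})$. Therefore
\begin{equation}\label{linear}
A_k(T_i(\tau))=1+(\tau^{-k}-1)\pi_i,\qquad \pi_i=v_i\otimes\delta_i,
\end{equation}
where, in the standard basis $e_1,\dots,e_{n-1}$,
\[
\delta_i(a)=a_i-a_{i+1},\qquad v_i=\frac{b_{i+1}e_i-b_ie_{i+1}}{b_i+b_{i+1}} .
\]
The $v_i$ form a basis of $H_k$. The $\delta_i$ form a basis of $H_k^*$, because
$b_n\neq0$. We have $\delta_i(v_i)=1$, and $\delta_i(v_j)\neq0$ if and only if
$|i-j|\leq1$.

\begin{lem}\label{levi}
There is a morphism of algebraic groups
$\Sigma=\prod_{k\leq m}SL(H_k)\to G_m$ whose composition with $A_k$ is the $k$-th
projection.
\end{lem}

\begin{proof}
The $\pi_i$ generate the Lie algebra $\mathfrak{gl}(H_k)$. In fact, if $|i-j|=1$,
then $v_i\otimes\delta_j$ and $v_j\otimes\delta_i$ are linear combinations of
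$\pi_i$, $[\pi_i,\pi_j]$ and $[\pi_i,[\pi_i,\pi_j]]$. For $i<j$, the brackets of
$\pi_{j+1}$ with $v_i\otimes\delta_j$ and $v_j\otimes\delta_i$ are non-zero
multiples of $v_i\otimes\delta_{j+1}$ and $v_{j+1}\otimes\delta_i$. By induction we
get all the $v_i\otimes\delta_j$.

Thus the Lie algebra $\mathfrak g$ of $G_m$ maps onto each simple algebra
$\mathfrak{pgl}(H_k)$. For $k\neq l$, its image in
$\mathfrak{pgl}(H_k)\oplus\mathfrak{pgl}(H_l)$ is either everything or the graph of
an isomorphism, by Goursat's lemma. By (\ref{linear}) such an isomorphism would send
$k\pi_1$ to $l\pi_1$. This is impossible, since their adjoint eigenvalues are
$0,\pm k$ and $0,\pm l$.

A subalgebra of a finite sum of simple Lie algebras which maps onto each pair of
summands is the whole sum (see \cite[\S5.2]{Ri}). So $\mathfrak g$ maps onto
$\bigoplus\mathfrak{pgl}(H_k)$, and $[\mathfrak g,\mathfrak g]$ maps onto
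$\bigoplus\mathfrak{sl}(H_k)$. This surjection has a section by Levi's theorem. The
section integrates to $\Sigma$, which is semisimple and simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Among the polynomials of weight $k$, those which depend only on
$c_1,\dots,c_{k-1}$ form a $\Sigma$-invariant subspace with quotient $H_k^*$. Choose
an invariant complement. This gives coordinates
\[
c_k'=c_k+\text{a polynomial of weight $k$ in }c_1,\dots,c_{k-1}
\]
in which the action of $\Sigma$ is the standard linear one. Since
$\dim H_k\geq2$, there are $2^m$ orbits of $\Sigma$, and hence finitely many orbits
of $G_m$. Moreover, every closed irreducible invariant set is defined by the
vanishing of some of the vectors $c_j'$. We apply this to $Y_m$ and put
\[
K=\{k\mid\dim Y_k>\dim Y_{k-1}\},
\]
where $Y_0$ is a point. As $Y_m$ projects densely to $Y_k$ for $k\leq m$, we
obtain 1.

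The image of $X^k$ in $X_m$ is closed, irreducible and invariant, and it is a graph
over $H_k$. So it is the set $\{c_j'=0,\ j\neq k\}$. This proves 2.

Suppose that $k\neq l$ belong to $K$ and $m=k+l$ does not. For $u\in\Pi$ conjugate
to some $x_i$, and $\rho'\in Y_m$, let $\varphi_u$ be the jet tangent to the
identity such that $\varphi_u^{-1}\rho'(u)\varphi_u$ is linear. Write
\[
\psi_{uv}=\varphi_u^{-1}\varphi_v=t+\sum_{j\leq m}\psi_{uv}^j\,t^{j+1}.
\]
The coefficient $\psi^j_{uv}$ is a function of weight $j$ on $Y_m$. If $j\notin K$,
it has no linear part at the origin. If $j\in K$, its linear part is the form
\[
\gamma_{uv}^j=(a_u-a_v)/j
\]
on $H_j$. Here $a_u$ is the fixed point of $u$ in the affine representation, and the
formula follows from $\varphi_u=t(1+a_ut^j)^{-1/j}$ on $X^j$.

In particular, the quadratic part of $\psi^m_{uv}$ is a well-defined quadratic form
on the tangent space $\bigoplus_{j\in K,\,j\leq m}H_j$ of $Y_m$ at the origin. Let
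$B_{uv}\in H_k^*\otimes H_l^*$ be its component of type $(k,l)$. We take
\[
u_1=x_1,\qquad u_2=x_2,\qquad u_3=(x_2x_3)\,x_2\,(x_2x_3)^{-1},
\]
and abbreviate the index $u_pu_q$ to $pq$. By (\ref{linear}), $\gamma^j_{12}$ and
$\gamma^j_{23}$ are non-zero multiples of $\delta_1$ and $\delta_2$. They are
therefore independent, and their sum is $\gamma^j_{13}$.

For each of the three pairs there is a one-parameter subgroup of $G_m$ which
conjugates $\rho'(u_p)$ and $\rho'(u_q)$ by one and the same element of multiplier
$\tau$. It is $T_1(\tau)$ for the pair $12$, $T_2(\tau)$ for $23$, and
$T_2^{-1}T_1(\tau)T_2$ for $13$. This subgroup multiplies $\psi^j_{pq}$ by
$\tau^{-j}$. By (\ref{linear}), its eigenvalues on $H_j$ are $1$ and $\tau^{-j}$, and
the second one is simple. It follows that
\[
B_{pq}=\kappa_{pq}\,\gamma^k_{pq}\otimes\gamma^l_{pq},\qquad \kappa_{pq}\in\C .
\]
On the other hand, the identity $\psi_{13}=\psi_{12}\circ\psi_{23}$ gives
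\[
B_{13}=B_{12}+B_{23}+(k+1)\,\gamma^k_{12}\otimes\gamma^l_{23}
+(l+1)\,\gamma^k_{23}\otimes\gamma^l_{12}.
\]
Comparing the two mixed terms, we find $\kappa_{13}=k+1$ and $\kappa_{13}=l+1$. This
contradiction proves 3.
\end{proof}

For an integer $e\geq1$, let $X_m^{(e)}\subset X_m$ be the subspace on which
$c_j=0$ whenever $e$ does not divide $j$.

\begin{coro}\label{cofinite}
Suppose that $K$ has at least two elements, and let $e$ be its greatest common
divisor. Then $Y_m\subset X_m^{(e)}$, with codimension bounded independently of $m$.
\end{coro}

\begin{proof}
The inclusion follows from part 1 of the theorem. By part 3, $K$ is infinite. Choose
finitely many $k_i\in K$ with greatest common divisor $e$, and choose $l\in K$
greater than all of them. Then $K$ contains all the numbers $l+\sum n_ik_i$ with
$n_i\geq0$. These include all large multiples of $e$.
\end{proof}

\section{Deformation of relations}\label{deform}
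For $W\in\Pi$ let $\ev_W:Y_m\to\D_m$ be the map $\rho'\mapsto\rho'(W)$. The variety
$Y_m$ is smooth. We denote by $r_m(\rho,W)$ the rank of the differential of $\ev_W$
at the jet of $\rho$. The first lemma bounds this rank from above when $\rho$ comes
from a polynomial equation. Its proof uses the dimension count for general
translates of Kleiman \cite{Kl}.

\begin{lem}\label{upper}
Let $\lambda$ be non-resonant. There is a thin set $E_\lambda\subset S$ with the
following property. If $\rho$ is the holonomy of (\ref{form}) with
$s\notin E_\lambda$, and $\rho(W)=\id$ in $\D_m$, then $r_m(\rho,W)\leq M$.
\end{lem}

\begin{proof}
A point $\tilde s\in\tilde S$ determines the generators $x_i$, and so a map
$\theta\mapsto\rho$ from $\C^M$ to $X_m$. Solving the equation by powers of $z$ shows
that $c_k$ is a polynomial in $\theta$ of degree at most $k$. Its coefficients are
iterated integrals which are holomorphic in $\tilde s$.

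Let $V$ be the finite dimensional space of the polynomial maps $\C^M\to X_m$ with
these degree bounds. We have obtained a holomorphic map $\chi:\tilde S\to V$. The
group $G_m$ acts on $V$ by composition. The braids $T_i$ come from deck
transformations, so they preserve $\chi(\tilde S)$. Hence the Zariski closure $V'$ of
$\chi(\tilde S)$ is $G_m$-invariant. It is irreducible, because $\tilde S$ is a
connected manifold.

Let $O\subset X_m$ be an orbit and let $Z\subset O$ be an irreducible subvariety of
codimension greater than $M$. The set $V_Z$ of the maps $f\in V'$ whose image meets
$Z$ is constructible. For any $f\in V'$, the set
\[
\{(g,\theta)\in G_m\times\C^M\mid g\,f(\theta)\in Z\}
\]
has dimension at most $M+\dim G_m-\mathrm{codim}\,Z<\dim G_m$. So $gf\notin V_Z$ for a
general $g$. Thus the complement of $V_Z$ is dense in $V'$, and $V_Z$ lies in a proper
closed subvariety of $V'$. Consequently $\chi^{-1}(V_Z)$ lies in a proper analytic
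subset of $\tilde S$.

Let $E_\lambda$ be the union of the images of the sets $\chi^{-1}(V_Z)$, taken over all
$m$, $W$, $O$ and all components $Z$ of $\{\rho'\in O\mid\rho'(W)=\id\}$ of
codimension greater than $M$. This is a countable union. If $r_m(\rho,W)>M$, then the
jet of $\rho$ lies on such a component, because its orbit is open in $Y_m$. Hence
$s\in E_\lambda$.
\end{proof}

\begin{lem}\label{lower}
Suppose that $\rho\in X$ has a relation and that $K$ has at least two elements. Then
there is a relation $W$ such that $r_m(\rho,W)\to\infty$ as $m\to\infty$.
\end{lem}

\begin{proof}
Let $e$ be as in Corollary \ref{cofinite}. It is enough to find a relation $W$ for
which the rank of $\rho'\mapsto\rho'(W)$ on $X_m^{(e)}$, at the jet of $\rho$, tends to
infinity.

The elements of $\rho(\Pi)$ commute with the group $C_e$ of rotations of order
dividing $e$. Put $\Pi_0=\rho^{-1}(C_e)$ and $\Gamma=\Pi/\Pi_0$. The group $\Gamma$ acts
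by push-forward on the space $\mathfrak d$ of formal vector fields
$\sum_{j\geq1}\xi_jt^{ej+1}\partial_t$.

Take $x_1,\dots,x_{n-2},x_n$ as a free basis of $\Pi$, and denote by $\partial_i$ the
Fox derivatives, with values in the group ring $\Z\Gamma$. We use two facts from
\cite{Fo}. For $U\in\Pi$ we have $\sum_i\partial_iU\,(x_i-1)=U-1$, and all the
$\partial_iU$ vanish if and only if $U\in[\Pi_0,\Pi_0]$.

Since $\Pi_0$ is a non-trivial free group, we can choose $U\in\Pi_0-[\Pi_0,\Pi_0]$.
Then $\partial_iU\neq0$ for some $i\leq n-2$. Otherwise we would have
$\partial_nU\,(x_n-1)=0$, and so $\partial_nU=0$ too, because $x_n$ has infinite order
in $\Gamma$. The element $W=U^e$ is a relation, and
\[
\partial_iW=e\,\partial_iU=\sum_{g\in\Gamma}n_g\,g\neq0 .
\]

Let $\xi\in\mathfrak d$. Replace $\rho(x_i)$ by $\exp(\epsilon\xi)\circ\rho(x_i)$ and
keep the other free generators fixed. This deformation stays in $X_m^{(e)}$, and the
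first variation of $\rho(W)$ is $\partial_iW\cdot\xi$. So we must show that the operator
$\partial_iW$ has infinite rank on $\mathfrak d$.

Let $h_g$ be a series representing $g^{-1}$. Then
\[
\partial_iW\cdot t^{ej+1}\partial_t
=\Big(\sum_g n_g\,\frac{h_g}{h_g'}\,(h_g^e)^j\Big)\partial_t ,
\]
where the powers are products of series. This field vanishes to order at least
$ej+1$. If the rank were finite, it would therefore be zero for all large $j$. But the
series $h_g^e$ are distinct for distinct $g\in\Gamma$. The Vandermonde determinant then
gives $n_g=0$ for all $g$, which is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{real}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_\lambda$ be given by Lemma \ref{upper}. Suppose that $s\notin E_\lambda$ and that
$\rho$ has a relation. By Lemmas \ref{upper} and \ref{lower}, $K$ has at most one
element. By Theorem \ref{orbit} we have $\rho(\Pi)\subset\A_k$ for some $k\geq0$. By
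Theorem \ref{jet}, $\omega$ is of Darboux type. Conversely, an equation of Darboux type
has solvable holonomy by Theorem \ref{jet}, and so it has relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Put $\Lambda=\sum_{\mathrm{Im}\,s_i>0}\lambda_i$. Conjugate points have conjugate
exponents, so $\mathrm{Re}\,\Lambda=1/2$. The multiplier of $\rho(W_0)$ is
$e^{2\pi\sqrt{-1}\Lambda}$. Hence each of the three conditions implies that
$\Lambda=1/2$ and that this multiplier is $-1$. We assume this from now on.

Suppose that $\omega$ is of Darboux type. Since $\Lambda=1/2$, the function $J$ is
single-valued outside a large disc of $\R^2$, and it is positive there up to a constant
factor. The integral of $J\omega$ over a large circle is, up to sign, its integral over
the segment of the $y$-axis between a point and its first return. It vanishes exactly
when the two points coincide. Together with Theorem \ref{main}, this proves that 1 and 3
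are equivalent.

Clearly 1 implies 2. Assume 2, and suppose that $K$ has two elements $k<l\leq2n^2$. By
Theorem \ref{orbit}, $K$ contains $l+jk$ and then $2l+jk$ for all $j\geq1$. In
particular it contains the $M+1$ even numbers
\[
2l+2jk,\qquad 1\leq j\leq M+1 .
\]
They do not exceed $4n^2(M+2)\leq4n^4=N$.

Let $p$ be one of them. On $Y_N$, the coefficient of $t^{p+1}$ in $\rho'(W_0^2)$ is a
linear form in $c_p$ plus a polynomial in the coordinates of lower weight. We claim that
the linear form is not zero. It can be computed on $X^p$, where $W_0$ acts on $t^{-p}$ by
a translation because $p$ is even. The simple loop $W_0$ encloses $n/2$ of the points, so
it belongs to a free basis of $\Pi$. Hence there is an affine representation with the
given ratios in which this translation is not trivial. Conjugating it by a translation,
we may assume that $a_n=0$. This proves the claim.

The differentials of these $M+1$ coefficients are therefore independent, and
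$r_N(\rho,W_0^2)>M$. This contradicts Lemma \ref{upper}. So $K$ has at most one element in
$[1,2n^2]$. Theorems \ref{orbit} and \ref{jet} give $\rho(\Pi)\subset\A_k$ with
$k\leq2n^2$. An element of $\A_k$ of the form $t+O(t^{k+2})$ is the identity, and 1
follows.

Finally, suppose that the $\lambda_i$ are distinct and that the origin is a global
center. Then infinity is a center, and $\omega$ is of Darboux type $k$. The curves $f_j=0$
are lines, because the $\lambda_i$ are distinct. They are the separatrices of the $p_i$, so
they come in conjugate pairs. The two lines of a pair meet at a real singular point, which
must be the origin. Thus $J=\prod l_i^{\alpha_i}$ is homogeneous, and each $J\omega_j$ is
closed of weight $j+k-n$.

Let $F_j$ be the contraction of $\omega_j$ with $x\partial_x+y\partial_y$. Euler's formula
gives
\[
dF_j+F_j\sum_i\alpha_i\frac{dl_i}{l_i}=(j+k-n)\,\omega_j .
\]
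So every $l_i$ divides $F_j$. For $j<n$ this forces $F_j=0$, and then $\omega_j=0$ unless
$j=n-k$. Hence $\omega$ is either $\omega_n$ or one of the forms in Example \ref{bern}. In
the second case, in polar coordinates $(r,\vartheta)$, the function $\zeta=r^k$ satisfies a
linear equation
\[
k^{-1}F_n\,\frac{d\zeta}{d\vartheta}+G\,\zeta+g=0 .
\]
Here $F_n$ and $g$ are evaluated on the unit circle, $F_n$ has no zero there, and $G$ is a
trigonometric polynomial. If $g(\vartheta_0)\neq0$, the solution with $\zeta(\vartheta_0)=0$
is positive on one side of $\vartheta_0$. It gives an orbit tending to the origin, which is
impossible for a center. Therefore $g=0$.
\end{proof}

\noindent{\bf Limit cycles and degenerate centers:}
The return map at infinity depends analytically on the coefficients of the equation. So
Theorem \ref{real} and Rouch\'e's theorem give the following.

\begin{coro}
Under the hypotheses of Theorem \ref{real}, suppose that infinity is not a center. Then at
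most $4(d+1)^4$ limit cycles bifurcate from infinity in any deformation of degree $d$.
\end{coro}

The same method applies to a singular point at which $\omega_n$ is the \emph{lowest} part of
the equation. The line $L$ is replaced by the exceptional divisor of the blow-up of the
point.

\begin{theo}\label{local}
Let $n\geq4$ and let $\lambda$ be non-resonant. There is a thin set $E'_\lambda\subset S$ with
the following property. Let $s\notin E'_\lambda$ and let
$\omega=\omega_n+\omega_{n+1}+\cdots$ be a polynomial form of any degree. If the holonomy of
the exceptional divisor over the origin has a relation, then $\omega$ has a formal
integrating factor
\[
U(x,y)\prod_{i=1}^n\big(y-\phi_i(x)\big)^{-k\lambda_i-1}.
\]
Here $k\geq0$ is an integer, $U$ is a unit of $\C[[x,y]]$, and $y=\phi_i(x)$ are the
separatrices. In particular this holds if $\omega$ is real, no $s_i$ is real, and the origin
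is a center.
\end{theo}

\begin{proof}
The multipliers are now $e^{-2\pi\sqrt{-1}\lambda_i}$. For a fixed degree, the proof of Lemma
\ref{upper} applies without change, with $M$ the number of coefficients of $\omega-\omega_n$.
Let $E'_\lambda$ be the union of the resulting thin sets over all degrees. As before, a
relation implies that $\rho(\Pi)\subset\A_k$ for some $k$.

Now perform Step 1 of the proof of Theorem \ref{jet} for every $m$, with $z=x$ and
$\alpha_i=-k\lambda_i-1$. We obtain a closed formal form $\eta$, with components of weights
$0,1,2,\dots$, such that $d\omega+\eta\wedge\omega=0$. The components of
$\eta-\sum\alpha_i\,d\log(y-\phi_i(x))$ are closed and holomorphic outside the origin. So they
are exact polynomial forms, and their sum is $d\log U$ for a formal unit $U$. For a center,
$W_0^2$ is a relation.
\end{proof}

It is essential here that $\omega$ is a polynomial. By a theorem of Lins Neto \cite{LN}, any
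$n$ germs with product equal to the identity and with non-real exponents as above occur as the
holonomy of an analytic singularity. So in the analytic category a relation does not force
solvability.

\end{document}
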